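\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}\ }
\DeclareMathOperator*{\osc}{ess\,osc}

\begin{document}

\title[Nonlocal Trudinger equations: the threshold $sp=3$]{H\"older regularity in space for signed solutions to nonlocal Trudinger equations: the threshold $sp=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
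We consider sign-changing weak solutions of
\[
(|u|^{p-2}u)_t+\mathrm{P.V.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,dy=0,
\]
assuming neither boundedness nor any tail condition beyond the one that defines a solution. We prove that all such solutions are locally H\"older continuous in space if and only if $sp<3$. For $sp\ge3$ we obtain a logarithmic modulus of continuity. For $sp>3$ we show that this modulus is optimal up to the power of the logarithm. The estimates hold for measurable kernels that are H\"older continuous on long jumps. For locally bounded solutions of the equation with time term $(|u|^{q-1}u)_t$, the threshold is $sp=2+(p-1)/q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\in(1,\infty)$ and $s\in(0,1)$. This paper concerns the nonlocal Trudinger equation
\begin{equation}\label{eq}
\partial_t(|u|^{p-2}u)+\cL u=0\qquad\text{in }\Omega_T=\Omega\times(0,T)\subset\R^{n+1},
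\end{equation}
where
\[
\cL u(x,t)=\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy
\]
and $K$ is measurable with
\begin{equation}\label{ker}
\Lambda^{-1}|x-y|^{-n-sp}\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-n-sp}.
\end{equation}
Adimurthi \cite{A} proved that a signed solution is locally H\"older continuous if it is locally bounded and its tail is bounded in time. The weak formulation only needs the tail to be integrable in time. In this larger class, H\"older continuity in time fails even for $p=2$, see \cite{KW}. We determine exactly when H\"older continuity in space survives.

Fix cylinders
\[
Q=B_{2R}(x_o)\times(t_o-2S,t_o]\Subset\Omega_T,\qquad Q'=B_{R/2}(x_o)\times(t_o-S,t_o],\qquad S=R^{sp}.
\]
For $m\ge1$ put
\[
\mathsf T(t)=R^{sp}\int_{\R^n\setminus B_{2R}(x_o)}\frac{|u(y,t)|^{p-1}}{|y-x_o|^{n+sp}}\,dy,\qquad
L_m=\|u\|_{L^\infty(Q)}+\Big(\fint_{t_o-2S}^{t_o}\mathsf T^m\,dt\Big)^{\frac1{m(p-1)}}.
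\]
When $m=1$ we ask that, for some $\delta_o\in(0,1]$,
\begin{equation}\label{far}
|K(x,y,t)-K(x',y,t)|\le\frac{\Lambda\,(|x-x'|/R)^{\delta_o}}{|y-x_o|^{n+sp}}\qquad\text{for }x,x'\in B_R(x_o),\ y\notin B_{2R}(x_o).
\end{equation}
This condition puts no restriction on $K$ in $B_{2R}(x_o)\times B_{2R}(x_o)$. The prototype kernel $|x-y|^{-n-sp}$ satisfies it. Finally, we remove the accumulated effect of the long jumps by setting
\begin{equation}\label{defV}
V(x,t)=(|u|^{p-2}u)(x,t)-\int_{t_o}^t\int_{\R^n\setminus B_{2R}(x_o)}(|u|^{p-2}u)(y,\tau)K(x,y,\tau)\,dy\,d\tau.
\end{equation}

\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and $s\in(0,1)$. Every weak solution of \eqref{eq} is locally bounded. Moreover, for a suitable representative and all $z=(x,t)$, $z'=(x',t')$ in $Q'$, the following hold with $\rho=\max\{|x-x'|/R,\,(|t-t'|/S)^{1/(sp)}\}$.
\begin{enumerate}
\item[(i)] If $sp<3$ and \eqref{far} holds, then
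\[
|V(z)-V(z')|\le CL_1^{p-1}\rho^\alpha\qquad\text{and}\qquad|u(x,t)-u(x',t)|\le CL_1\Big(\frac{|x-x'|}R\Big)^\alpha.
\]
\item[(ii)] If $sp\ge3$ and \eqref{far} holds, then
\[
|V(z)-V(z')|\le CL_1^{p-1}\,\frac{\log\log(16/\rho)}{\log(16/\rho)}.
\]
For $t=t'$ the same bound holds with $|u|^{p-2}u$ in place of $V$.
\item[(iii)] If $L_m<\infty$ for some $m>1$, then $|u(z)-u(z')|\le CL_m\rho^\alpha$. This holds for all $s,p$ and does not require \eqref{far}.
\end{enumerate}
The constants $C$ and $\alpha\in(0,1)$ depend only on $n,p,s,\Lambda$, and on $\delta_o$ or $m$ respectively.
\end{theorem}

Part (iii) comes with the same proof and contains the estimate of \cite{A}. The main content is in parts (i) and (ii), and in the fact that the division between them is real.

\begin{theorem}\label{counter}
Let $n\ge1$, $sp\ge3$ and $K=|x-y|^{-n-sp}$. There are a weak solution $u$ of \eqref{eq} in a cylinder $B_{3/2}\times(0,T)$, bounded in that cylinder, and a time $t_o\in(0,T)$ such that
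\[
u(\cdot,t_o)\notin C^\alpha(B_1)\qquad\text{for every }\alpha>0.
\]
If $sp>3$, there is $\gamma=\gamma(s,p)<\infty$ such that $u$ can be chosen so that $u(\cdot,t_o)$ has no modulus of continuity of the form $C(\log\frac4r)^{-\gamma}$ in $B_1$.
\end{theorem}

The origin of the number $3$ is clearer for the equation
\begin{equation}\label{eqq}
\partial_t(|u|^{q-1}u)+\cL u=0,\qquad q>0,
\end{equation}
and we give the proofs in this generality.

\begin{theorem}\label{general}
Let $p>1$, $q>0$ and $s\in(0,1)$. Theorem \ref{main}(i)--(iii) and Theorem \ref{counter} hold for locally bounded weak solutions of \eqref{eqq}, with $3$ replaced by
\[
\kappa:=2+\frac{p-1}q
\]
and with constants that also depend on $q$. Here $S=L^{q+1-p}R^{sp}$, where $L>0$ is such that $L_m\le L$ on the resulting cylinder $Q$ (with $m=1$ in parts (i) and (ii)). The first term of \eqref{defV} becomes $|u|^{q-1}u$. In the estimates, the factors $L_m$ and $L_1^{p-1}$ become $L$ and $L^q$.
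\end{theorem}

We do not determine the exact power of the logarithm for $sp>\kappa$, nor the optimal modulus at $sp=\kappa$.

\subsection{A brief history of the problem}
For linear nonlocal parabolic equations with measurable kernels, H\"older estimates go back to \cite{CCV,FK}. Kassmann and Weidner \cite{KW} obtained them for tails in $L^{1+\epsilon}$ in time and showed that $L^1$ is not enough. For linear equations, B\"ogelein, Liao and Stanko \cite{BLS} recently obtained $C^1$ estimates in space under the $L^1$ condition.

For $q=1$ and general $p$, H\"older continuity was proved in \cite{APT,L1} for bounded tails and in \cite{BK,L2} for $L^{1+\epsilon}$ tails. Liao \cite{L2} also proved continuity for $L^1$ tails.

Signed solutions of the local Trudinger equation were treated in \cite{BDL}, and those of \eqref{eq} in \cite{A}. Ciani and Nakamura \cite{CN} proved Harnack inequalities for \eqref{eq}, and a sup bound with an $L^1$ tail for solutions in $L^\infty(0,T;W^{s,p}(\R^n))$. The boundedness assertion of Theorem \ref{main} is a variant of that bound. For \eqref{eqq} and related equations see \cite{AM,KLP,SSY}. In particular, Savchenko, Skrypnik and Yevgenieva \cite{SSY} prove continuity with $L^1$ tails in parts of the mixed ranges of $(p,q)$. The moduli in \cite{L2,SSY} contain the integral of the tail over a short time interval, which may decay arbitrarily slowly. Those in Theorem \ref{main}(i) and (ii) involve only the $L^1$ norm of the tail.

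\subsection{Our approach}
Up to harmless errors, the long jumps act as a source $F'(t)$, where $F$ is an arbitrary absolutely continuous function. If $q=1$ one simply subtracts $F$. If $q\ne1$, the equation for $w=|u|^{q-1}u-F$ is singular or degenerate at the level $-F(t)$. This level may cross the range of $w$ any number of times within a small cylinder. The distinction in \cite{A,BDL} between solutions near zero and away from zero is therefore not available. We proceed as follows.
\begin{enumerate}
\item[(a)] We use time-dependent levels, as in \cite{KW,L2}, and a clock that follows the instantaneous diffusivity. The level is pushed down by the set where the solution is small, an idea taken from Silvestre's growth lemma \cite{S}.
\item[(b)] In the usual energy estimate, the cut-off error can be bounded independently of $F$ when $sp<2$. To reach $\kappa$, we build the distribution function of the solution into the test function. The resulting quadratic functional is in the spirit of the interaction functionals used for conservation laws, see \cite{GP}.
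\item[(c)] For $sp\ge\kappa$, we use the exterior values to sweep the singular level rapidly across a monotone front. The averaged flux is then bounded below by a truncation of the divergent integral $\int_0z^{\kappa-1-sp}\,dz$, much as in Brezis's criterion for constant functions \cite{B}. This forces the front to steepen.
\end{enumerate}

\subsection{Notations}
\begin{enumerate}
\item[(N1)] We write $\sigma=sp$, $J(a)=|a|^{p-2}a$, $b(a)=|a|^{q-1}a$, $\Phi=b^{-1}$ and $v=b(u)$.
\item[(N2)] For a function $f$ we write $\Delta f=f(x)-f(y)$, with both values taken at the same time.
\item[(N3)] The data are $n,p,q,s,\Lambda$. Unless stated otherwise, $C,c>0$ and the constants implicit in $\approx$ depend only on the data.
\item[(N4)] We set $\cE_B(u,\phi)=\frac12\iint_{B\times B}J(\Delta u)\,\Delta\phi\,K\,dx\,dy$ and $[u]_{W^{s,p}(B)}^p=\iint_{B\times B}|\Delta u|^p|x-y|^{-n-\sigma}\,dx\,dy$.
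\end{enumerate}

\subsection{Definitions}
\begin{definition}
Let $f\in L^1_{\rm loc}(\Omega_T)$. A weak solution of $\partial_tv+\cL u=f$ in $\Omega_T$ is a function
\[
u\in C(0,T;L^{q+1}_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(\Omega))\quad\text{with}\quad\int_{\R^n}\frac{|u(y,\cdot)|^{p-1}}{1+|y|^{n+\sigma}}\,dy\in L^1_{\rm loc}(0,T)
\]
such that
\[
\int v\phi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\cE_{\R^n}(u,\phi)\,dt=\int_{t_1}^{t_2}\!\!\int f\phi\,dx\,dt
\]
for all $0<t_1<t_2<T$ and all bounded $\phi\in W^{s,p}(\R^n)$ with compact support in $\Omega$.
\end{definition}

By density, this agrees with the usual formulation with time-dependent test functions. If $\phi$ has compact support in a ball $B\Subset\Omega$, we may replace $\cE_{\R^n}$ by $\cE_B$, provided we replace $f$ by
\[
g_B(x,t):=f(x,t)+\int_{\R^n\setminus B}J(u(y,t)-u(x,t))K(x,y,t)\,dy.
\]

\subsection{Auxiliary results}
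\begin{lemma}\label{doub}
Let $A,A'$ be intersecting compact intervals of positive length, and let $\varrho=|A'|/|A|$. Then
\[
c\min\{\varrho,\varrho^{1/q}\}\le\frac{|\Phi(A')|}{|\Phi(A)|}\le C\max\{\varrho,\varrho^{1/q}\}.
\]
\end{lemma}
\begin{proof}
For $z\in A\cap A'$ we have $|\Phi(A)|\approx|A|(|z|+|A|)^{1/q-1}$, and likewise for $A'$. The quotient $(|z|+|A'|)/(|z|+|A|)$ lies between $1$ and $\varrho$.
\end{proof}

For $a\in\R$ and $\lambda\in[0,1]$ define
\[
\Psi^a(\lambda)=\frac{\Phi(a+\lambda)-\Phi(a)}{\Phi(a+1)-\Phi(a)}.
\]
The condition $\sigma<\kappa$ enters only through the next lemma.

\begin{lemma}\label{sum}
If $\sigma<\kappa$, there is $\beta\in(0,p-1]$ with $\beta>\sigma-1$ and the following property. For every $a\in\R$, every $\ve>0$ and every family of at most $6/\ve$ disjoint intervals $A_i\subset[0,1]$ of length at most $\ve$,
\[
\sum_i|\Psi^a(A_i)|^{p-1}\le C\ve^{\beta-1}.
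\]
\end{lemma}
\begin{proof}
If $p\le2$, take $\beta=p-1$ and use H\"older's inequality together with $\sum_i|\Psi^a(A_i)|\le1$.

Let $p>2$. Since $\sigma-2<\min\{p-2,(p-1)/q\}$, there is $r\in[1,p-1]$ with
\[
\sigma-2<(p-1)(1-1/r)<(p-1)/q.
\]
Put $\beta=1+(p-1)(1-1/r)$. We have $(\Psi^a)'(\lambda)\approx(|a+\lambda|/(1+|a|))^{1/q-1}$, so $\|(\Psi^a)'\|_{L^r(0,1)}\le C$ uniformly in $a$. By H\"older's inequality,
\[
|\Psi^a(A_i)|^{p-1}\le\ve^{\beta-1}\|(\Psi^a)'\|^{p-1}_{L^r(A_i)}.
\]
Summing over $i$ and using $p-1\ge r$ gives the claim.
\end{proof}

\begin{lemma}\label{cut}
Let $\eta\ge0$ be $\Gamma$-Lipschitz, $N\ge1$ and $\zeta=\eta^N$. Suppose $h_x\ge h_y\ge0$ and $\zeta(x)h_x<\zeta(y)h_y$. Then $h_y>0$, $\eta(y)>0$, and
\[
1-\frac{h_y}{h_x}\le\frac{N\Gamma|x-y|}{\eta(y)},\qquad\zeta(y)h_y-\zeta(x)h_x\le N\Gamma|x-y|\,\eta(y)^{N-1}h_y.
\]
\end{lemma}
\begin{proof}
We have $\zeta(x)/\zeta(y)<h_y/h_x\le1$ and $\zeta(y)-\zeta(x)\le N\Gamma|x-y|\eta(y)^{N-1}$.
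\end{proof}

We also use fast geometric convergence \cite[Chapter I, Lemma 4.1]{DB}: if $Y_{j+1}\le C^{j+1}Y_j^{1+\vartheta}$ with $\vartheta>0$, and $Y_0$ is small in terms of $C$ and $\vartheta$, then $Y_j\to0$.

\section{Preliminary estimates}

\subsection{Energy estimates}
\begin{proposition}\label{entropy}
Let $u$ be a weak solution, let $B\Subset\Omega$ be a ball, and let $\zeta\ge0$ be Lipschitz with compact support in $B$. Let $\ell$ be absolutely continuous on $[t_1,t_2]$ and put $w=v-\ell$. Let $h=H'$ be continuous, nondecreasing, and constant near $+\infty$ and near $-\infty$. Then
\begin{equation}\label{ent}
\int\zeta H(w)\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\cE_B(u,\zeta h(w))\,dt\le\int_{t_1}^{t_2}\!\!\int(g_B-\ell')\,\zeta h(w)\,dx\,dt.
\end{equation}
\end{proposition}

For bounded $u$, the behaviour of $h$ at infinity is irrelevant. By monotonicity,
\begin{equation}\label{fatou}
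J(\Delta u)\,\Delta(\zeta h(w))\ge-\|h\|_\infty|\Delta u|^{p-1}|\Delta\zeta|,
\end{equation}
and the right side is integrable against $K\,dx\,dy\,dt$. This justifies our uses of Fatou's lemma.

\begin{proof}
We adapt the convexity argument of Alt and Luckhaus \cite{AL}. By uniform approximation and Fatou's lemma, we may assume $h\in C^1$. Let $T_\ve(a)=\operatorname{sign}(a)(|a|-\ve)_+$ and
\[
H_\ve(a,l)=H(-l)+\int_0^ah(T_\ve(a')-l)\,da',\qquad\phi(t)=\zeta\,h\big(T_\ve(v(t))-\ell(t)\big).
\]
The map $T_\ve\circ b$ is locally Lipschitz, so $\phi$ is bounded and belongs to $L^p(t_1,t_2;W^{s,p})$. Since $H_\ve$ is convex in $a$,
\[
\int\zeta H_\ve(v,\ell)\,dx\Big|_{t-\tau}^t\le\int(v(t)-v(t-\tau))\phi(t)\,dx+\int_{t-\tau}^t\!\int\zeta\,\partial_lH_\ve(v(t-\tau),\ell(t'))\,\ell'(t')\,dx\,dt'.
\]
Use the equation in the first term on the right, integrate over $t\in(t_1+\tau,t_2)$, and divide by $\tau$. As $\tau\to0$, the time averages of $\phi$ converge to $\phi$ in $L^p(t_1,t_2;W^{s,p})$ and boundedly almost everywhere. Also $v$ is continuous in time with values in $L^1(B)$. Hence
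\[
\int\zeta H_\ve(v,\ell)\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\cE_B(u,\phi)\,dt\le\int_{t_1}^{t_2}\!\!\int\big(g_B\phi+\zeta\,\partial_lH_\ve(v,\ell)\,\ell'\big)\,dx\,dt.
\]
As $\ve\to0$, we have $H_\ve(a,l)\to H(a-l)$ and $\partial_lH_\ve(a,l)\to-h(a-l)$, uniformly for $a\in\R$ and bounded $l$. Fatou's lemma gives \eqref{ent}.
\end{proof}

\begin{corollary}\label{rough}
In addition, let $B'\Subset B''\Subset B$ be balls, $t_2-t_1\le1$ and $P\ge1$. Suppose that $|\Delta u|\le P|\Delta h(w)|$ and $|h(w)|+|H(w)|\le P$ in $B$, and that $\int_{t_1}^{t_2}\|g_B-\ell'\|_{L^\infty(B'')}\,dt\le P$. Then
\[
\int_{t_1}^{t_2}[u]^p_{W^{s,p}(B')}\,dt\le CP^{2p+1},
\]
where $C$ also depends on the radii and the relative position of the balls.
\end{corollary}
\begin{proof}
Take $\zeta=\eta^p$ with $\one_{B'}\le\eta\le\one_{B''}$, and let $\bar\eta=\max\{\eta(x),\eta(y)\}$. Then
\[
J(\Delta u)\Delta(\zeta h(w))\ge P^{-1}\bar\eta^p|\Delta u|^p-pP\bar\eta^{p-1}|\Delta u|^{p-1}|\Delta\eta|.
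\]
Apply Young's inequality and \eqref{ent}.
\end{proof}

\subsection{Local boundedness}
Our class of solutions is larger than that of \cite{CN}, so we include a proof.

\begin{lemma}\label{bdd}
Weak solutions of \eqref{eq} are locally bounded.
\end{lemma}
\begin{proof}
Here $q=p-1$. By scaling and homogeneity, we may assume that the equation holds near $\overline B_2\times[-2,0]$ and that, for a small $\ve$ of our choice,
\[
\sup_{-2\le t\le0}\int_{B_2}|u|^p\,dx+\int_{-2}^0\mathsf T\,dt\le\ve.
\]
Let $\ell(t)=C\int_{-2}^t\mathsf T$, with $C$ chosen so that $g_{B_2}\le\ell'$ on $B_1\cap\{u\ge0\}$. For small $\ve$ we have $0\le\ell\le1$. Put
\[
z=\Phi(v-\ell),\qquad k_j=2-2^{-j},\qquad z_j=(z-k_j)_+,\qquad\rho_j=\tfrac12+2^{-j-1},
\]
and $Y_j=\int_{-2\rho_j}^0\int_{B_{\rho_j}}z_j^p\,dx\,dt$. Then $Y_0\le2\ve$. On $\{z\ge1\}$, the map $u\mapsto z$ is bi-Lipschitz, with constants depending only on $p$.

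Use \eqref{ent} in $B_2$ with $h=(\Phi-k_{j+1})_+$, $H(0)=0$ and $\zeta=\eta^p$. Here $\eta$ is a standard cut-off function between $B_{\rho_{j+1}}$ and $B_{(\rho_j+\rho_{j+1})/2}$. This $h$ is admissible by truncation, because $|\Delta u|^{p-1}|\Delta\zeta||u(y)|K$ is integrable. We have
\[
C^{-j-1}z_{j+2}^p\le H(w)\le z^p\one_{\{z>k_{j+1}\}}\le C^{j+1}z_j^p.
\]
Consider a pair with $u(x)>u(y)$ at which the integrand of $\cE_{B_2}$ is negative. Then $z(y)>k_{j+1}$ and $\eta(y)>0$. If $x\in B_{\rho_j}$, Lemma \ref{cut} bounds the negative part by $C^{j+1}z_{j+1}(x)^p|x-y|^pK$. If $x\notin B_{\rho_j}$, the negative part is at most $C^{j+1}|u(x)|^{p-1}z_{j+1}(y)$. Averaging over $t_1\in(-2\rho_j,-2\rho_{j+1})$ therefore gives
\[
\sup_{-2\rho_{j+1}<t<0}\int_{B_{\rho_{j+1}}}z_{j+2}^p\,dx+\int_{-2\rho_{j+1}}^0[z_{j+2}]^p_{W^{s,p}(B_{\rho_{j+1}})}\,dt\le C^{j+1}Y_j.
\]
By the Sobolev and H\"older inequalities, $\int|\varphi|^{p(1+\vartheta)}\le C\|\varphi\|_{W^{s,p}}^p(\int|\varphi|^p)^\vartheta$ on these balls, for some $\vartheta>0$. In the same cylinder, the set $\{z_{j+2}>0\}$ has measure at most $C^{j+1}Y_j$. It follows that
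\[
Y_{j+2}\le C^{j+1}Y_j^{1+\vartheta/(1+\vartheta)}.
\]
For small $\ve$ we conclude that $z\le2$ in $B_{1/2}\times(-1,0)$. The same argument applies to $-u$.
\end{proof}

\section{A De Giorgi lemma for moving levels}

Let $u$ be a weak solution that is bounded in $B_r\times[t_1,t_2]\Subset\Omega_T$. Let $\ell$ be absolutely continuous and let $\xi>0$. Define
\[
d(t)=\Phi(\ell(t)+\xi)-\Phi(\ell(t)),\qquad\tau(t)=\frac1{\xi r^\sigma}\int_{t_1}^td^{\,p-1},\qquad\hat u=\max\{u,\Phi(\ell)\},
\]
and
\[
G(x,t)=\int_{B_r}\big[J(u(x,t)-u(y,t))-J(u(x,t)-\hat u(y,t))\big]K\,dy\ \ge0.
\]

\begin{proposition}\label{DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property. Suppose that
\begin{enumerate}
\item[(a)] $v\le\ell+\xi$ in $B_r\times[t_1,t_2]$, and $v(\cdot,t_1)\le\ell(t_1)$ in $B_r$;
\item[(b)] $g_{B_r}-G\le\ell'$ almost everywhere in $\{v>\ell\}\cap(B_{r/2}\times(t_1,t_2))$;
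\item[(c)] $\tau(t_2)\le\nu$;
\item[(d)] either $\sigma<\kappa$, or there is $t'\in[t_1,t_2]$ such that
\begin{equation}\label{var}
\int_{t_1}^{t'}|\ell'|\,dt+\big(\tau(t_2)-\tau(t')\big)^{\frac1{2p}}\int_{t'}^{t_2}|\ell'|\,dt\le3\xi.
\end{equation}
\end{enumerate}
Then $v\le\ell+\xi/2$ in $B_{r/4}\times[t_1,t_2]$.
\end{proposition}

When $\sigma<\kappa$, no bound on the variation of $\ell$ is required.

\subsection{Setting up the geometry}
Rescale $B_r$ to $B_1$ and use $\tau\in[0,\tau_*]$ as the time variable, where $\tau_*=\tau(t_2)\le1$. The new kernel still satisfies \eqref{ker}. Put
\[
a=\ell/\xi,\qquad W=(v-\ell)_+/\xi\in[0,1],\qquad U=\Psi^{a}(W)=(\hat u-\Phi(\ell))/d.
\]
If $\phi\ge0$ vanishes on $\{v\le\ell\}$, then $\cE_{B_r}(u,\phi)=\cE_{B_r}(\hat u,\phi)+\int G\phi\,dx$. Hence Proposition \ref{entropy} and (b) give
\begin{equation}\label{star}
\int\zeta H(W)\,dx\Big|_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}\cE_{B_1}(U,\zeta h(W))\,d\tau\le0.
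\end{equation}
This holds for every Lipschitz $\zeta\ge0$ supported in $\overline B_{1/2}$ and every continuous nondecreasing $h=H'$ on $[0,1]$ with $h(0)=H(0)=0$.

\subsection{An energy estimate that is uniform in the level}
\begin{lemma}\label{cacc}
Assume (a)--(d). Let $0<k'<k<1$, $\frac14\le\rho<\rho'\le\frac12$ and $\Gamma=1/(\rho'-\rho)$. Let $Y>0$ satisfy $|\{W(\tau)>k'\}\cap B_{\rho'}|\le Y$ for all $\tau$. Put
\[
\mathcal D(\tau)=\iint_{B_\rho\times B_\rho}\frac{|\Delta U|^{p-1}|\Delta(W-k)_+|}{|x-y|^{n+\sigma}}\,dx\,dy.
\]
Then, for $0\le\tau_1\le\tau_2\le\tau_*$,
\[
\int_{B_\rho}(W(\tau_2)-k)_+^2\,dx+\int_{\tau_1}^{\tau_2}\mathcal D\,d\tau\le C|\{W(\tau_1)>k\}\cap B_{\rho'}|+C\Gamma^pY(\tau_2-\tau_1)^{\frac1{2p}}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be $\Gamma$-Lipschitz with $\one_{B_\rho}\le\eta\le\one_{B_{\rho'}}$. Let $\zeta=\eta^N$, where $N\ge p$ will depend only on the data. By symmetry,
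\[
\cE_{B_1}(U,\zeta h(W))=\iint_{\{W(x)>W(y)\}}(\Delta U)^{p-1}\Delta(\zeta h(W))\,K\,dx\,dy.
\]
Call a pair in this integral \emph{bad} if $\Delta(\zeta h(W))<0$. For the functions $h_\tau$ used below, $h_\tau(\lambda)-(\lambda-k)_+$ is nondecreasing, and $h_\tau=0$ on $[0,k]$. Thus $B_\rho\times B_\rho$ contributes at least $c\mathcal D$, and it remains to estimate the bad pairs. Each bad pair has
\[
y\in A:=\{W>k\}\cap B_{\rho'},\qquad\text{and}\quad|A|\le Y.
\]
In Steps 1--3 we assume $\sigma<\kappa$. In Step 4 we assume \eqref{var}.

\step1 \emph{The test function.} By approximating $k$ from above, we may assume that $\{W=k\}$ is a null set in space-time. Define
\[
\fm(\lambda,\tau)=\int\zeta\one_{\{W(\tau)>\lambda\}}\,dx,\qquad\mathcal F(\tau)=\int_k^\infty\Big[(1+\lambda-k)\fm-\frac{\fm^2}{2Y}\Big]\,d\lambda.
\]
Then $\frac12\int\zeta(W-k)_+\le\mathcal F\le2\int\zeta(W-k)_+$. Let $\bar\fm$ be the mean of the two one-sided limits of $\fm$ in $\lambda$, and set
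\[
h_\tau(\lambda)=\one_{\{\lambda>k\}}\big(1+\lambda-k-\bar\fm(\lambda,\tau)/Y\big).
\]
On $[0,1]$ we have $0\le h_\tau\le2$. We claim that
\begin{equation}\label{Fineq}
\mathcal F\Big|_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}\cE_{B_1}(U,\zeta h_\tau(W))\,d\tau\le0.
\end{equation}

Let $\psi_\ve$ be an even mollifier of radius $\ve<k-k'$, and put $\fm_\ve=\psi_\ve*\fm$, the convolution being in $\lambda$. Define $\mathcal F_\ve$ like $\mathcal F$, with $\fm_\ve$ in place of $\fm$. Put
\[
h_{\ve,\tau}=\psi_\ve*\big[\one_{\{\lambda>k\}}(1+\lambda-k-\fm_\ve(\lambda,\tau)/Y)\big].
\]
Since $\fm_\ve\le Y$ for $\lambda\ge k$, this function is admissible in \eqref{star}. It depends continuously on $\tau$ in the uniform norm on $[0,1]$, because $W$ is continuous in $L^1$. By concavity, for $\tau'<\tau''$,
\[
\mathcal F_\ve\Big|_{\tau'}^{\tau''}\le\int h_{\ve,\tau'}(\lambda)\big(\fm(\lambda,\tau'')-\fm(\lambda,\tau')\big)\,d\lambda=\int\zeta H_{\ve,\tau'}(W)\,dx\Big|_{\tau'}^{\tau''},
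\]
where $H_{\ve,\tau'}$ is the primitive of $h_{\ve,\tau'}$. Apply \eqref{star} on each interval of a partition of $[\tau_1,\tau_2]$ and sum. Let first the mesh and then $\ve$ tend to zero. Since $h_{\ve,\tau}(\lambda)\to h_\tau(\lambda)$ for $\lambda\ne k$, two applications of Fatou's lemma prove \eqref{Fineq}.

\step2 \emph{An estimate at a fixed time.} Fix $\tau$, and write $h=h_\tau$ and $\Psi=\Psi^{a(\tau)}$. For $y\in A$ and $\ve>0$ put
\[
\Theta(y,\ve)=\sup\big\{(\Psi(\lambda)-\Psi(W(y)))^{p-1}:\ W(y)\le\lambda\le1,\ h(\lambda)-h(W(y))\le\ve\big\}.
\]
We claim that, with $\beta$ from Lemma \ref{sum},
\begin{equation}\label{key}
\int_A\zeta(y)\,\Theta(y,\ve)\,dy\le CY\ve^\beta.
\end{equation}
Since $\Theta\le1$, we may assume $\ve\le1$. Let $\mu$ be the image of the measure $Y^{-1}\zeta\,dx$ under $W$. For $k<\lambda_1<\lambda_2\le1$,
\begin{equation}\label{hinc}
h(\lambda_2)-h(\lambda_1)\ge\lambda_2-\lambda_1+\tfrac12\mu([\lambda_1,\lambda_2]).
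\end{equation}
Consider the intervals
\[
A_i=\{\lambda\in(k,1]:\ i\ve\le h(\lambda)<(i+2)\ve\},\qquad0\le i\le2/\ve.
\]
By \eqref{hinc}, each has length at most $2\ve$, and $\mu(A_i)\le4\ve$ unless $A_i$ is a single point. If $i\ve\le h(W(y))<(i+1)\ve$, then $\Theta(y,\ve)\le|\Psi(A_i)|^{p-1}$. This bound is zero when $A_i$ is a point. Therefore
\[
\int_A\zeta\,\Theta\,dy\le4\ve Y\sum_i|\Psi(A_i)|^{p-1}.
\]
Applying Lemma \ref{sum} separately to the even and the odd indices gives \eqref{key}.

\step3 \emph{The bad pairs.} By Lemma \ref{cut}, a bad pair satisfies $\Delta h(W)\le2N\Gamma|x-y|/\eta(y)$. By the same lemma, the total contribution of the bad pairs is in absolute value at most
\begin{equation}\label{bad}
C\Gamma\int_{|z|<2}|z|^{1-n-\sigma}\int_A\eta(y)^{N-1}\,\Theta\Big(y,\frac{2N\Gamma|z|}{\eta(y)}\Big)\,dy\,dz.
\end{equation}
Choose $\vartheta\in(0,1)$ so small that $(1-\vartheta)\beta-\vartheta>\sigma-1$. Then choose $N\ge p$ with $\vartheta(N-1)>\sigma-1$. Write $|z|=2\ve$ and split the inner integral at $\eta(y)=\ve^\vartheta$. Where $\eta>\ve^\vartheta$, use $\eta^{N-1}\le\ve^{-\vartheta}\zeta$ and \eqref{key}. Elsewhere use $\Theta\le1$. The inner integral is then at most
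\[
CY\big(\Gamma^\beta\ve^{(1-\vartheta)\beta-\vartheta}+\ve^{\vartheta(N-1)}\big).
\]
Both exponents of $\ve$ exceed $\sigma-1$, so \eqref{bad} is at most $C\Gamma^pY$. Together with \eqref{Fineq} and $\tau_2-\tau_1\le1$, this proves the lemma for $\sigma<\kappa$.

\step4 \emph{The case \eqref{var}.} Put
\[
\tilde\Psi^a(\lambda)=(1+|a|)^{1-1/q}\Big(\Phi(a+\lambda)-\int_{-1}^0\Phi(a+\lambda')\,d\lambda'\Big).
\]
On $[0,1]$ we have $0\le\tilde\Psi^a\le C$, and the increments of $\tilde\Psi^a$ and $\Psi^a$ are comparable. Differentiating in $a$ and using $\Phi(a+1)-\Phi(a-1)\le C(1+|a|)^{1/q-1}$, we obtain
\[
\|\tilde\Psi^a-\tilde\Psi^{a'}\|_{L^1(0,1)}\le C|a-a'|.
\]
Let $\ve=(\tau_2-\tau_1)^{1/p}$, and now take
\[
h_\tau(\lambda)=(\lambda-k)_+\big(1+\ve\tilde\Psi^{a(\tau)}(\lambda)\big).
\]
Its primitive satisfies $H_\tau(\lambda)\approx(\lambda-k)_+^2$. Freeze $\tau$ on the intervals of a partition, as in Step 1. Replacing $H_{\tau'}$ by $H_{\tau''}$ changes $\int\zeta H(W)\,dx$ by at most $C\ve Y|a(\tau'')-a(\tau')|$. Hence
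\[
\int\zeta H_\tau(W)\,dx\Big|_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}\cE_{B_1}(U,\zeta h_\tau(W))\,d\tau\le C\ve Y\operatorname{Var}_{[\tau_1,\tau_2]}a.
\]
For a bad pair, Lemma \ref{cut} gives
\[
\ve\,\Delta U\le C\Big(1-\frac{h_\tau(W(y))}{h_\tau(W(x))}\Big)\le\frac{C\Gamma|x-y|}{\eta(y)}.
\]
Since $N\ge p>\sigma$, the bad pairs contribute at most $C\Gamma^p\ve^{1-p}Y$ at each time. It follows that
\[
\int\zeta(W(\tau_2)-k)_+^2+\int_{\tau_1}^{\tau_2}\mathcal D\le C\int\zeta(W(\tau_1)-k)_+^2+C\Gamma^pY(\tau_2-\tau_1)^{\frac1p}\big(1+\operatorname{Var}_{[\tau_1,\tau_2]}a\big).
\]
If $[\tau_1,\tau_2]$ lies on one side of $\tau(t')$, then \eqref{var} bounds the last term by $C\Gamma^pY(\tau_2-\tau_1)^{1/(2p)}$. Otherwise, apply the estimate to the two parts in succession.
\end{proof}

\subsection{Proof of Proposition \ref{DG}}
Let $k_j=\frac12-2^{-j-2}$ and $\rho_j=\frac14+2^{-j-2}$, and put
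\[
A_j(\tau)=\{W(\tau)>k_j\}\cap B_{\rho_j},\qquad Y_j=\sup_\tau|A_j(\tau)|.
\]
We may assume that all $Y_j$ are positive. Apply Lemma \ref{cacc} with $(k',k,\rho',\rho)=(k_j,k_{j+1},\rho_j,\rho_{j+1})$, and bound the increments of $\Psi^a$ from below by Lemma \ref{doub}. This gives
\begin{equation}\label{rec}
|A_{j+2}(\tau_2)|+\int_{\tau_1}^{\tau_2}\!\!\int_{A_{j+2}}\int_{B_{\rho_{j+1}}\setminus A_{j+1}}\frac{dy\,dx\,d\tau}{|x-y|^{n+\sigma}}\le C^{j+1}\Big(|A_j(\tau_1)|+Y_j(\tau_2-\tau_1)^{\frac1{2p}}\Big).
\end{equation}
Since $W(0)=0$, we get $Y_2\le C\nu^{1/(2p)}$.

Let $j\ge2$ and let $\nu$ be small. A ball of radius $CY_j^{1/n}$ centred at $x\in B_{\rho_{j+1}}$ meets $B_{\rho_{j+1}}$ in measure at least $2Y_j$. So the innermost integral in \eqref{rec} is at least $cY_j^{-\sigma/n}$, and
\[
\int_0^{\tau_*}|A_{j+2}|\,d\tau\le C^{j+1}Y_j^{1+\sigma/n}.
\]
Given $\tau_2$, there is therefore $\tau_1\le\tau_2$ such that
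\[
\tau_2-\tau_1\le Y_j^{\sigma/(2n)}\qquad\text{and}\qquad|A_{j+2}(\tau_1)|\le C^{j+1}Y_j^{1+\sigma/(2n)}.
\]
(If $\tau_2\le Y_j^{\sigma/(2n)}$, take $\tau_1=0$.) Now \eqref{rec} with index $j+2$ yields
\[
Y_{j+4}\le C^{j+1}Y_j^{1+\sigma/(4np)}.
\]
For small $\nu$ it follows that $Y_j\to0$. Thus $W\le\frac12$ in $B_{1/4}$. \qed

\section{Reduction of oscillation}

\subsection{Setting up the geometry}
Let $u$ solve \eqref{eqq} near $\overline B_2\times[-2,0]$, with $|u|\le1$ in this cylinder. Assume that $g_{B_2}=g_1+g_2$ in $B_1\times(-2,0)$, where
\begin{equation}\label{split}
\int_{-2}^0\|g_1(t)\|_{C^{\delta_o}(B_1)}\,dt+\|g_2\|_{L^m(-2,0;L^\infty(B_1))}\le A
\end{equation}
for some $A\ge1$ and $m\in(1,\infty)$.

Fix a point of $\overline B_{1/2}\times[-1,0]$ and translate it to the origin. Put
\[
F(t)=\int_0^tg_1(0,\tau)\,d\tau,\qquad w=v-F,
\]
and extend $F$ by a constant to $t<-1$. For $r\le\frac12$, $x\in B_{r/2}$ and $t\in(-1,0)$,
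\begin{equation}\label{gr}
\Big|g_{B_r}(x,t)-F'(t)-\int_{B_{1/2}\setminus B_r}J(u(y,t)-u(x,t))K\,dy\Big|\le e_r(t),
\end{equation}
where $e_r(t)=r^{\delta_o}\|g_1(t)\|_{C^{\delta_o}}+\|g_2(t)\|_\infty+C$.

Given $\mu^-<\mu^+$ and $\theta>0$, let
\[
\omega=\mu^+-\mu^-,\qquad D(t)=\Phi(F(t)+\mu^+)-\Phi(F(t)+\mu^-).
\]
Define $I(r)$ to be the closed interval with right endpoint $0$ for which
\[
\int_{I(r)}D^{p-1}\,dt=\theta\omega r^\sigma.
\]

\subsection{The two alternatives}
\begin{proposition}\label{red}
There is $c_o\in(0,1)$ such that the following holds for all sufficiently small $\theta$, with $\eta_o=c_o\theta/32$. Both $c_o$ and the bound on $\theta$ depend only on the data. Let $r\le\frac12$ and $I(r)\subset[-1,0]$, and suppose that
\begin{enumerate}
\item[(a)] $\operatorname{dist}(w,[\mu^-,\mu^+])\le((1-\eta_o)^{-l}-1)\omega$ in $(B_{2^lr}\cap B_{1/2})\times I(r)$, for $l=0,1,2,\dots$;
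\item[(b)] $\int_{I(r)}e_r\,dt\le\eta_o\omega$;
\item[(c)] either $\sigma<\kappa$, or for some $\ve\in(0,1)$
\[
\int_{I(r)\setminus I(\ve r)}|F'|\,dt+\ve^{s/2}\int_{I(r)}|F'|\,dt\le\eta_o\omega.
\]
\end{enumerate}
Then one of the bounds $w\le\mu^+-\eta_o\omega$ and $w\ge\mu^-+\eta_o\omega$ holds throughout $B_{r/4}\times I(2^{-1/\sigma}r)$.
\end{proposition}

\begin{proof}
At each time, $w$ is at most $\frac12(\mu^++\mu^-)$ on half of $B_r$, or at least this value on half of $B_r$. After changing the signs of $u$ and $F$ if necessary, we find a measurable set $E\subset I(r)\setminus I(2^{-1/\sigma}r)$ such that
\[
\int_ED^{p-1}\,dt=\tfrac14\theta\omega r^\sigma\qquad\text{and}\qquad|\{w(t)\le\mu^+-\tfrac\omega2\}\cap B_r|\ge\tfrac12|B_r|\quad\text{for }t\in E.
\]
Let $\xi=c_o\theta\omega/4=8\eta_o\omega$, with $c_o$ to be fixed in Step 2.

\step1 \emph{Tail estimate.} Let $x\in B_{r/2}$ and $t\in I(r)$ with $w(x,t)\ge\mu^+-\xi$. Put $\varrho_l=\theta+(1-\theta)^{-l}-1$. By (a) and Lemma \ref{doub},
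\[
u(y,t)-u(x,t)\le CD(t)\max\{\varrho_l,\varrho_l^{1/q}\}\qquad\text{for }y\in B_{2^lr}\cap B_{1/2}.
\]
Hence the integral in \eqref{gr} is at most $\varphi(\theta)r^{-\sigma}D^{p-1}$, where
\[
\varphi(\theta)=C\sum_{l\ge1}2^{-l\sigma}\max\{\varrho_l,\varrho_l^{1/q}\}^{p-1}\to0\qquad\text{as }\theta\to0.
\]

\step2 \emph{The good term.} Consider any level $\ell\ge F+\mu^+-\omega/4$. Let $t\in E$ and $x,y\in B_r$, with $v(x)>\ell$ and $w(y)\le\mu^+-\omega/2$. Lemma \ref{doub} gives $\hat u(y)-u(y)\ge cD$. Also
\[
0\le u(x)-\hat u(y)\le u(x)-u(y)\le D.
\]
So the bracket in the definition of $G$ is at least $cD^{p-1}$. Therefore
\[
G(x,t)\ge c_or^{-\sigma}D^{p-1}\one_E(t),
\]
with $c_o\in(0,1)$ depending only on the data.

\step3 \emph{Choice of the level.} Let $t_1$ be the left endpoint of $I(r)$, and define
\[
\ell(t)=F(t)+\mu^++\int_{t_1}^t\Big[\big(\varphi(\theta)-c_o\one_E\big)r^{-\sigma}D^{p-1}+e_r\Big].
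\]
The negative term integrates to $-\xi$. If $\varphi(\theta)\le c_o/32$, the positive terms integrate to at most $\xi/4$. Thus
\[
\mu^+-\xi\le\ell-F\le\mu^++\tfrac14\xi\ \text{ on }I(r),\qquad\ell-F\le\mu^+-\tfrac34\xi\ \text{ on }I(2^{-1/\sigma}r).
\]
Hypotheses (a) and (b) of Proposition \ref{DG} follow from these bounds, \eqref{gr}, and Steps 1 and 2.

The interval $[\ell,\ell+\xi]$ is contained in $F+[\mu^+-\xi,\mu^++2\xi]$, so Lemma \ref{doub} gives $d\le C\theta^{\min\{1,1/q\}}D$. For small $\theta$ and all $\ve\in(0,1]$ we deduce
\[
\frac1{\xi r^\sigma}\int_{I(\ve r)}d^{\,p-1}\,dt\le\nu\ve^\sigma.
\]
With $\ve=1$ this is hypothesis (c) of Proposition \ref{DG}. If $\sigma\ge\kappa$, take $\ve$ from our assumption (c) and let $t'$ be the left endpoint of $I(\ve r)$. Then \eqref{var} holds, because $\int_{I(r)}|\ell'-F'|\le2\xi$.

We conclude that $v\le\ell+\xi/2$ in $B_{r/4}\times I(r)$. Hence $w\le\mu^+-\xi/4$ in $B_{r/4}\times I(2^{-1/\sigma}r)$.
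\end{proof}

\section{Regularity for nonlocal doubly nonlinear equations}

We keep the setting of the previous section. Constants may now also depend on $A$, $m$ and $\delta_o$.

\begin{proposition}\label{iter}
For $\rho\le\frac12$,
\[
\osc_{B_\rho\times(-\rho^\sigma,0]}w\le C\,\frac{\log\log(16/\rho)}{\log(16/\rho)}.
\]
If $\sigma<\kappa$ or $g_1=0$, the right side can be replaced by $C\rho^\alpha$.
\end{proposition}

\begin{proof}
\step1 \emph{Constants.} Let $\bar q=\max\{1,1/q\}$. Fix $\epsilon_o>0$ with
\[
\epsilon_o(p-1)\bar q\le\tfrac\sigma2,\qquad2\epsilon_o\le\min\{\delta_o,\tfrac\sigma2(1-\tfrac1m)\}.
\]
Fix $\theta$ so that Proposition \ref{red} applies and $1-\eta_o\ge2^{-\epsilon_o}$. Put $\mu_0^\pm=\pm(1+A)$ and $\omega_j=2(1+A)(1-\eta_o)^j$. Then $\mu_0^-\le w\le\mu_0^+$ in $B_{1/2}\times[-1,0]$.

We construct nested intervals $[\mu_j^-,\mu_j^+]$ of length $\omega_j$, with associated $D_j$ and $I_j(\cdot)$, and radii $r_j$, such that the intervals $I_j(r_j)$ are nested and
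\begin{equation}\label{ind}
\mu_j^-\le w\le\mu_j^+\qquad\text{in }B_{r_j}\times I_j(r_j).
\end{equation}
The radii will satisfy $r_j\le\bar r_j$, where $\bar r_0$ is small and $\bar r_{j+1}=\lambda r_j$. By Lemma \ref{doub}, $D_j\le CD_{j+1}$. We can therefore fix $\lambda\le\frac14$ such that
\begin{equation}\label{nest}
I_{j+1}(\lambda r)\subset I_j(2^{-1/\sigma}r)\qquad\text{for all }r>0.
\end{equation}
We have $c\,\omega_j^{\bar q}\le D_j\le C$. For $r\le\bar r_j\le2^{-j}$ we also have $\omega_j\ge r^{\epsilon_o}$. For these $r$,
\begin{equation}\label{len}
c\,\omega_jr^\sigma\le|I_j(r)|\le Cr^{\sigma/2},\qquad\int_{I_j(r)}e_r\,dt\le Cr^{2\epsilon_o}\le C\bar r_0^{\,\epsilon_o}\omega_j.
\end{equation}
Choose $\bar r_0$ so small that $I_j(r)\subset[-1,0]$ and hypothesis (b) of Proposition \ref{red} holds for all such $r$.

\step2 \emph{The radii.} If $\sigma<\kappa$ or $g_1=0$, hypothesis (c) is automatic and we take $r_j=\bar r_j$. Otherwise, define $\ve_j\in(0,1)$ by $\ve_j^{s/2}A=\eta_o\omega_j/2$. The sets
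\[
I_j(\ve_j^i\bar r_j)\setminus I_j(\ve_j^{i+1}\bar r_j),\qquad0\le i\le\lceil2A/(\eta_o\omega_j)\rceil,
\]
are disjoint. On one of them, $\int|F'|\le\eta_o\omega_j/2$. For this $i$ we take $r_j=\ve_j^i\bar r_j$, and (c) holds.

\step3 \emph{Induction.} Suppose that \eqref{ind} holds up to the index $j$. For $l\le j$, hypothesis (a) follows from $2^lr_j\le r_{j-l}$ and \eqref{ind} at the index $j-l$. For $l>j$ it follows from the bound $\mu_0^-\le w\le\mu_0^+$. Proposition \ref{red} now provides $\mu_{j+1}^\pm$, and \eqref{nest} gives \eqref{ind} for $j+1$.

\step4 \emph{Conclusion.} By \eqref{len}, the oscillation in question is at most $\omega_j$ whenever $\rho\le c\,\omega_j^{1/\sigma}r_j$. When $r_j=\lambda^j\bar r_0$, this is a H\"older estimate. In the remaining case, $\log(\bar r_j/r_j)\le C(1+j)/\omega_j$, and summing gives $\log(1/r_j)\le C(1+j)/\omega_j$. So the oscillation is at most $\omega_j$ whenever
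\[
\log(1/\rho)\ge C(1+j)/\omega_j.
\]
For small $\rho$, the largest such $j$ satisfies $j\le C\log\log(1/\rho)$ and $\omega_j\le C(2+j)/\log(1/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of its counterpart in Theorem \ref{general}]
Local boundedness is Lemma \ref{bdd}. For \eqref{eq} take $L=L_1$ in (i) and (ii), and $L=L_m$ in (iii). Replacing $u$ by $u(x_o+Rx,t_o+St)/L$, we may assume $R=S=L=1$.

For (iii), take $g_1=0$ in \eqref{split}, and note that $|g_{B_2}|\le C(1+\mathsf T)$ in $B_1$.

For (i) and (ii), take
\[
g_1(x,t)=\int_{\R^n\setminus B_2}J(u(y,t))K(x,y,t)\,dy.
\]
By \eqref{far}, $\|g_1(t)\|_{C^{\delta_o}(B_1)}\le C\mathsf T(t)$. For $|a'|\le1$ we have $|J(a-a')-J(a)|\le C(1+|a|)^{(p-2)_+}$. H\"older's inequality then gives
\[
|g_2|\le C(1+\mathsf T)^{(p-2)_+/(p-1)}.
\]
So \eqref{split} holds with $m=p/(p-1)$.

On a cylinder of radius $\rho$ at the chosen base point, $V$ differs from $w$ by a constant plus $O(\rho^{\delta_o})$. The base point is arbitrary, so Proposition \ref{iter} gives the estimates for $V$, and for $v$ in case (iii). Finally, $v-V$ is bounded in $C^{\delta_o}(B_1)$ uniformly in time, and $\Phi$ is H\"older continuous on $[-1,1]$. The remaining assertions follow after decreasing $\alpha$.
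\end{proof}

\section{Failure of H\"older regularity for $sp\ge\kappa$}

Throughout this section $\sigma\ge\kappa$. This forces $p>\sigma>2$ and $q>1$. Until the last step we take $n=1$ and $K=|x-y|^{-1-\sigma}$.

\subsection{Monotone solutions driven from the exterior}
Let $\mathcal M$ be the set of nondecreasing functions $u$ with $u=\pm1$ for $\pm x\ge3$ and $[u]_{W^{s,p}(\R)}<\infty$. Since $\sigma>1$, this set contains the function $u_*$ that equals $x/3$ on $(-3,3)$. Moreover, the seminorm controls the $C^{s-1/p}$ norm on $\mathcal M$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac34,\frac34]$. For $a>0$ and $|x|\le3$ let
\[
f_a(x,z)=\chi(z)\,k_a(x)\big[J(M_a-z)-J(1-z)\big],\qquad k_a(x)=\int_{R_a}^\infty\frac{dy}{(y-x)^{1+\sigma}},
\]
where $M_a>0$ is defined by $k_a(0)M_a^{p-1}=a$. We choose $R_a>4$ so large that $M_a>1$ and
\[
|f_a(x,z)-a\chi(z)|\le1.
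\]
Put $f_0=0$ and $f_{-a}(x,z)=-f_a(-x,-z)$. Every $f_a$ is nondecreasing in $x$, Lipschitz in $z$, and nonincreasing in $z$ on $[-\frac34,\frac34]$.

\begin{lemma}\label{exist}
Let $u_0\in\mathcal M$ and let $a(t)$ be a step function on $[0,T]$. There is a continuous weak solution of
\begin{equation}\label{forced}
\partial_tv+\cL u=f_{a(t)}(x,u)\quad\text{in }(-3,3)\times(0,T),\qquad u(0)=u_0,
\end{equation}
such that $u(t)\in\mathcal M$ for all $t\in[0,T]$, with bounded seminorm.
\end{lemma}

\begin{proof}
It suffices to treat constant $a$. Let
\[
\mathcal G(u)=\frac1{2p}[u]^p_{W^{s,p}(\R)}-\int_{-3}^3\int_0^{u}f_a(x,z)\,dz\,dx.
\]
Given a time step $\tau$, let $u_i$ minimize
\[
\tau\mathcal G(u)+\int_{-3}^3\int_{u_{i-1}}^{u}\big(b(z)-b(u_{i-1})\big)\,dz\,dx
\]
among functions of finite seminorm with the same values as $u_0$ outside $(-3,3)$. Then $\mathcal G(u_i)\le\mathcal G(u_{i-1})$, so the seminorms stay bounded. Also
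\[
b(u_i)-\tau f_a(x,u_i)+\tau\cL u_i=b(u_{i-1})\qquad\text{weakly in }(-3,3).
\]
For small $\tau$, the function $b(z)-\tau f_a(x,z)$ is strictly increasing in $z$. It is nonincreasing in $x$.

Suppose $u_{i-1}\in\mathcal M$. Testing with $(\pm u_i-1)_+$ gives $|u_i|\le1$. For $h>0$, the function $(u_i-u_i(\cdot+h))_+$ therefore vanishes outside $(-3,3-h)$. Test the difference of the equations for $u_i$ and $u_i(\cdot+h)$ with it. The nonlocal term is nonnegative, so the test function must vanish. Hence $u_i\in\mathcal M$.

The $u_i$ are bounded in $C^{s-1/p}$, and $|\int(b(u_i)-b(u_{i-1}))\phi|\le C_\phi\tau$ for each test function $\phi$. So the piecewise constant interpolants $u^\tau$ converge uniformly to a continuous function, along a sequence $\tau\to0$. The functions $J(\Delta u^\tau)$ converge pointwise and are bounded in $L^{p/(p-1)}(K\,dx\,dy\,dt)$. They therefore converge weakly, and the limit solves \eqref{forced}.
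\end{proof}

A \emph{controlled solution} is a solution as in Lemma \ref{exist} with $u_0=u_*$. We call $a$ its control and $\int|a|\,dt$ its \emph{cost}. Suppose the duration and the cost are at most $1$. Corollary \ref{rough}, with $h=\Phi$ and $\ell=0$, gives
\begin{equation}\label{unif}
\int[u]^p_{W^{s,p}(-5/2,5/2)}\,dt\le C.
\end{equation}
Consequently, for $\phi\in C^1_c(-2,2)$,
\begin{equation}\label{weak}
\Big|\int v\phi\,dx\Big|_{t'}^{t}-\int_{t'}^t\!\int a\,\chi(u)\,\phi\,dx\,d\tau\Big|\le C\|\phi\|_{C^1}|t-t'|^{1/p}.
\end{equation}
Since $v$ is monotone, its value at a point lies between its averages over intervals to the left and to the right. So \eqref{weak} provides $\ve_*\in(0,1)$ with the following property. If the duration and the cost are at most $\ve_*$, then at all times
\begin{equation}\label{inner}
|u|\le\tfrac34\ \text{ on }[-\tfrac32,\tfrac32],\qquad u(-\tfrac12,t)<0<u(\tfrac12,t).
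\end{equation}
In particular, $\chi(u)=1$ on $[-\frac32,\frac32]$.

\subsection{Sharpening a front}
Let $0<\delta\le\frac1{16}$ and $X=5/\delta$. Given $T>0$ and $N\in\mathbb N$, divide $[0,T]$ into $N$ equal intervals, called \emph{sweeps}. Let $F$ be the continuous function with $-F(0)=1-4\delta$ such that, on each sweep, $-F$ runs linearly from one end of the window $[1-4\delta,1-3\delta]$ to the other.

\begin{lemma}\label{sharp}
There are $T=T(\delta)\le1$ and $N=N(\delta)$ with the following property. Let $Z\ge4X$ and $0<t_*\le T$. Let $u$ be continuous and nondecreasing in $x$, with bounded $W^{s,p}$ seminorm and $|u|^{p-1}\le Z^\sigma$ on $\R\times[0,t_*]$. Suppose that
\[
\partial_tv+\cL u=f\quad\text{and}\quad|f-F'|\le1\qquad\text{in }(-Z,Z)\times(0,t_*).
\]
Suppose also that $w=v-F$ satisfies $w(0,0)\le0$, $w(1,0)\ge1$, and
\begin{equation}\label{nojump}
w(x+\tfrac12,t)-w(x,t)\le1-7\delta\qquad\text{for }|x|\le Z,\ 0\le t\le t_*.
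\end{equation}
Then $t_*<T$, and $v(\cdot,t_*)$ has a zero in $(-1,X+1)$. If $\sigma>\kappa$, one can take $N\le\delta^{-C_1}$, where $C_1$ depends only on the data.
\end{lemma}

\begin{proof}
We write $P$ for any quantity of the form $\delta^{-C}$. It may change from line to line, and it never depends on $T$ or $N$. Let $t_1\le t_*$ be maximal such that
\begin{equation}\label{ends}
w(-\tfrac14,t)\le2\delta\quad\text{and}\quad w(X+1,t)\ge1-2\delta\qquad\text{for }0\le t\le t_1.
\end{equation}

\step1 \emph{The flux.} Let $t\le t_1$. By \eqref{nojump} and \eqref{ends},
\begin{equation}\label{away}
v\le-\delta\ \text{ for }x\le\tfrac14,\qquad v\ge\delta\ \text{ for }x\ge X+1.
\end{equation}
Thus $v$ has a zero in $(-1,X+1)$, and \eqref{nojump} gives $|v(y,t)|\le C(X+|y|)$ for $|y|\le Z$. Since $(p-1)/q<\sigma$ and $|u|^{p-1}\le Z^\sigma$,
\begin{equation}\label{longj}
\int_{|x-y|\ge1/16}|\Delta u|^{p-1}K\,dy\le P\qquad\text{for }|x|\le2X.
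\end{equation}
Define the flux
\[
E(\xi,t)=\iint_{\{x<\xi<y<x+1/8\}}\frac{(u(y,t)-u(x,t))^{p-1}}{(y-x)^{1+\sigma}}\,dx\,dy\ \ge0.
\]
For Lipschitz $\phi$ supported in $(-2X,2X)$, the equation and \eqref{longj} give
\begin{equation}\label{cons}
\Big|\frac d{dt}\int w\phi\,dx+\int E\phi'\,dx\Big|\le P\|\phi\|_{L^1}.
\end{equation}

By \eqref{away}, we have $|\Delta u|\le P|\Delta w|$ on each of the intervals $(-\frac12,\frac14)$ and $(X+1,X+4)$. Apply Corollary \ref{rough} there, with $h(w)=w$ and $\ell=F$. It bounds $\int_0^{t_1}[u]_{W^{s,p}}^p\,dt$ by $P$ on the $\frac18$-neighbourhoods of $(-\frac14,0)$ and of $(X+2,X+3)$. H\"older's inequality then yields
\begin{equation}\label{endflux}
\int_0^{t_1}\Big(\int_{-1/4}^0E\,dx+\int_{X+2}^{X+3}E\,dx\Big)dt\le PT^{1/p}.
\end{equation}

\step2 \emph{The two ends stay in place.} In \eqref{cons} take $\phi\ge0$ with integral one, supported in $(-\frac14,0)$. Monotonicity and \eqref{endflux} give
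\[
w(-\tfrac14,t)\le\int w(t)\phi\,dx\le PT^{1/p}.
\]
Next take the piecewise linear $\phi$ that equals $1$ on $[0,X]$ and vanishes outside $(-\frac14,X+1)$. Initially $w\ge1$ for $x\ge1$, and $w\ge-2$ on $[-\frac14,1]$ by \eqref{nojump}. Since $E\phi'\le0$ on $(X,X+1)$,
\[
\big(1-w(X+1,t)\big)\int\phi\,dx\le\int(1-w(t))\phi\,dx\le4+PT^{1/p}.
\]
Fix $T=\delta^{C}$ with $C$ so large that $PT^{1/p}\le\delta$ in both estimates. Then $w(-\frac14,t)\le\delta$ and $w(X+1,t)\ge1-5/X=1-\delta$. By continuity, $t_1=t_*$. This proves the assertion about the zero.

Now take the $\phi$ that equals $x+1$ on $[-1,X+2]$, is linear on $[X+2,X+3]$, and vanishes outside $(-1,X+3)$. From \eqref{cons} and \eqref{endflux},
\begin{equation}\label{upper}
\int_0^{t_*}\!\!\int_{-1}^{X+2}E\,dx\,dt\le P.
\end{equation}

\step3 \emph{The profile barely moves during most sweeps.} Suppose that $t_*=T$. Let $\ve>0$ be small. By \eqref{upper}, at least half of the sweeps $I$ satisfy $\int_I\int_{-1}^{X+2}E\le P/N$. Fix such a sweep, and let $t_I$ be its initial time. Let $\phi\ge0$ have integral one and $|\phi'|\le C\ve^{-2}$, and be supported in a subinterval of $(-1,X+2)$ of length $\ve$. For $t\in I$, \eqref{cons} gives
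\[
\Big|\int(w(t)-w(t_I))\phi\,dx\Big|\le\frac P{\ve^2N}\le\ve,
\]
once we choose $N=\lceil P\ve^{-3}\rceil$. By monotonicity, for $t\in I$ and $x\in(-\frac34,X+\frac32)$,
\begin{equation}\label{close}
w(x-\ve,t)-\ve\le w(x,t_I)\le w(x+\ve,t)+\ve.
\end{equation}

\step4 \emph{Lower bound for the flux.} Let $\hat w$ be $w(\cdot,t_I)$ truncated to the window $[1-4\delta,1-3\delta]$. For $0<z<\frac1{16}$ put $D_z(x)=\hat w(x+z)-\hat w(x)$. This function is nonnegative, vanishes outside $(-\frac12,X+1)$, and has integral $\delta z$.

Suppose $D_z(x)>4\ve$. Then $w(x,t_I)\le\hat w(x)$ and $w(x+z,t_I)\ge\hat w(x+z)$. During a fraction $D_z(x)/(2\delta)$ of the sweep, $-F(t)$ lies in the middle half of $[\hat w(x),\hat w(x+z)]$. At those times \eqref{close} gives
\[
v(x+z+\ve,t)\ge\tfrac14D_z(x)-\ve,\qquad v(x-\ve,t)\le0.
\]
Since $\kappa-1=1+(p-1)/q$, it follows that
\[
\fint_I\big(u(x+z+\ve,t)-u(x-\ve,t)\big)^{p-1}dt\ge c\,(D_z(x)-4\ve)_+^{\kappa-1}.
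\]
Let $z\ge z_0:=8\ve(X+2)/\delta$. By Jensen's inequality, the integral of the right side over $x\in(-\frac12,X+1)$ is at least $z^{\kappa-1}/P$. On the other hand,
\[
\int_{-1}^{X+2}E\,d\xi\ge\iint_{\{-1<x<y<X+2,\ y-x<1/8\}}\frac{(u(y)-u(x))^{p-1}}{(y-x)^\sigma}\,dx\,dy.
\]
Summing over the selected sweeps and using \eqref{upper}, we obtain
\[
T\int_{z_0}^{1/16}z^{\kappa-1-\sigma}\,dz\le P.
\]
Since $\sigma\ge\kappa$, this is false when $\ve$ is small in terms of $\delta$. If $\sigma>\kappa$, it is false for some $\ve=\delta^C$, and then $N\le\delta^{-C_1}$.
\end{proof}

\subsection{Iteration of Lemma \ref{sharp}}
Let $\varpi(r)=r^\alpha$ with $\alpha\in(0,1]$. If $\sigma>\kappa$, we also allow $\varpi(r)=(\log\frac4r)^{-\gamma}$ with $\gamma=C_1+5$.

\begin{proposition}\label{stage}
Let $u$ be a controlled solution on $[0,t_0]$ whose duration and cost are less than $\ve_*$. For all $\ve,M>0$, it has an extension with additional duration and cost at most $\ve$ such that, at the final time,
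\[
v(y)-v(x)>M\varpi(y-x)\qquad\text{for some }-1<x<y<1.
\]
\end{proposition}

\begin{proof}
Decrease $\ve$ so that \eqref{inner} holds for all these extensions. Suppose the assertion is false. Then, for every such extension and every $t\ge t_0$,
\begin{equation}\label{assume}
v(\cdot,t)\text{ has modulus of continuity }M\varpi\text{ on }(-1,1).
\end{equation}

\step1 \emph{Parameters.} By \eqref{inner}, there is a subinterval of $(-\frac12,\frac12)$ on which $v(\cdot,t_0)$ is nonconstant and $|v(\cdot,t_0)|\le\ve/2$. So there is $c_1\in(0,1)$ such that, for every small $r_0$, some point $x_0$ of this subinterval satisfies
\[
v(x_0+r_0,t_0)-v(x_0,t_0)\ge\omega_0:=c_1r_0.
\]
For the H\"older modulus, fix $\delta\le\frac1{16}$ with $1-8\delta>2^{-\alpha}$. For the logarithmic modulus, take $\delta=r_0^{1/(C_1+4)}$. Put
\[
r_j=2^{-j}r_0,\qquad\omega_j=(1-8\delta)^j\omega_0\ge c_1r_j,\qquad d_j=r_j^{1/\sigma},\qquad Z_j=d_j/r_j.
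\]
If $r_0$ is small, then in both cases and for all $j$,
\begin{equation}\label{par1}
Z_j\ge4X,\qquad(\omega_j/2)^{2-\kappa}\le r_j^{1-\sigma}=Z_j^\sigma,\qquad\sum_id_i\le\tfrac18,
\end{equation}
and
\begin{equation}\label{par2}
\sum_i2r_i\le\ve,\qquad\frac\ve2+M\sum_i\varpi(2d_i)+(N(\delta)+1)\sum_i\omega_i\le\ve.
\end{equation}
For the last inequality in the logarithmic case, note that $\gamma>1$ and $N(\delta)\sum_i\omega_i\le\delta^3$.

We construct extensions up to times $t_j$, and points $x_j$, such that
\begin{equation}\label{front}
v(x_j+r_j,t_j)-v(x_j,t_j)\ge\omega_j,
\end{equation}
and, for $j\ge1$,
\[
|x_j-x_{j-1}|\le d_{j-1},\qquad|v(x_j,t_j)|\le M\varpi(2d_{j-1}).
\]
Every extension considered in passing from $j$ to $j+1$ will take time at most $2r_j$ and cost at most $|v(x_j,t_j)|+(N+1)\omega_j$. By \eqref{par2}, property \eqref{assume} is therefore available throughout.

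\step2 \emph{Moving the zero level to the front.} Let $\omega=(1-\delta)\omega_j$. By \eqref{front}, there is a number $A$ with $|A|\le|v(x_j,t_j)|+\omega_j$ and
\[
v(x_j,t_j)+A<-(1-4\delta)\omega,\qquad v(x_j+r_j,t_j)+A>4\delta\omega.
\]
Apply the control $A/\tau$ for a time $\tau$. By \eqref{weak} and \eqref{assume}, the final value of $v$ tends to $v(\cdot,t_j)+A$ pointwise on $(-1,1)$ as $\tau\to0$. So we can reach a time $t_j'\le t_j+r_j$ at which
\[
v(x_j,t_j')\le-(1-4\delta)\omega,\qquad v(x_j+r_j,t_j')\ge4\delta\omega.
\]

\step3 \emph{Sweeping.} Rescale by setting
\[
\tilde v(x,t)=\omega^{-1}v\big(x_j+r_jx,\ t_j'+\omega^{3-\kappa}r_j^\sigma t\big).
\]
This preserves the equation and multiplies the source by $\omega^{2-\kappa}r_j^\sigma$, which is at most $r_j\le1$ by \eqref{par1}. Also $|\tilde u|^{p-1}\le\omega^{2-\kappa}\le Z_j^\sigma$. Apply the control that becomes $F'$ on $[0,T]$ in the new variables. It takes time at most $r_j$ and costs $N\delta\omega$.

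All hypotheses of Lemma \ref{sharp} hold with $Z=Z_j$, except possibly \eqref{nojump}. By the lemma, \eqref{nojump} cannot hold up to time $T$. So there is a first time $t_*\in[0,T]$ at which
\[
\tilde v(x+\tfrac12,t_*)-\tilde v(x,t_*)\ge1-7\delta\qquad\text{for some }|x|\le Z_j.
\]
At this time $\tilde v$ has a zero in $(-1,X+1)$. This follows from Step 2 if $t_*=0$, and from the lemma otherwise. Stop the solution at $t_*$, and let $(x_{j+1},t_{j+1})$ be the point corresponding to $(x,t_*)$. Then \eqref{front} holds for $j+1$, because $(1-7\delta)\omega\ge\omega_{j+1}$. The zero lies within distance $2d_j$ of $x_{j+1}$, so \eqref{assume} gives $|v(x_{j+1},t_{j+1})|\le M\varpi(2d_j)$. This completes the induction.

\step4 \emph{Contradiction.} By \eqref{assume} and \eqref{front}, $\omega_j\le M\varpi(r_j)$ for all $j$. For the H\"older modulus this fails for large $j$. For the logarithmic modulus take $j=\lceil1/\delta\rceil$. Then $\omega_j\ge cc_1\delta^{C_1+4}$, whereas $\varpi(r_j)\le C\delta^{C_1+5}$. This is a contradiction when $r_0$ is small.
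\end{proof}

\subsection{Proof of Theorem \ref{counter} and of its counterpart in Theorem \ref{general}}
\mbox{}

\step1 \emph{Infinitely many extensions.} For $k=1,2,\dots$, let $\varpi_k(r)=r^{1/k}$ if $\sigma=\kappa$, and $\varpi_k(r)=(\log\frac4r)^{-\gamma}$ if $\sigma>\kappa$. Starting from $u_*$, apply Proposition \ref{stage} successively with $\varpi=\varpi_k$, $M=k$ and $\ve=\ve_k\le2^{-k-1}\ve_*$. This gives times $T_k\uparrow t_o\le\ve_*/2$ and points $-1<x_k<y_k<1$. By continuity, there is a mollifier $\psi_k$ such that $\psi_k(\cdot-x_k)$ and $\psi_k(\cdot-y_k)$ are supported in $(-1,1)$, and
\begin{equation}\label{jump}
\int\big(v(y_k+z,t)-v(x_k+z,t)\big)\psi_k(z)\,dz>k\,\varpi_k(y_k-x_k)
\end{equation}
at $t=T_k$. By \eqref{weak}, we can choose the later $\ve_{k'}$ so small that \eqref{jump} persists, with a fixed margin, for all $t\in[T_k,t_o)$.

\step2 \emph{Passing to the limit.} Let $u^k$ be the solution up to $T_k$, continued with zero control up to time $\ve_*$. The controls converge in $L^1$ to a function $a$ that vanishes after $t_o$. The nondecreasing functions bounded by $1$ form a compact subset of $L^1(-2,2)$, on which the weak and the strong topologies coincide. So \eqref{weak} and the Arzel\`a--Ascoli theorem give a subsequence that converges in $C([0,\ve_*];L^1(-2,2))$.

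Estimates \eqref{unif} and \eqref{weak} hold on every compact subinterval of $(-3,3)$, with constants depending on it. We may therefore assume convergence in $C([0,\ve_*];L^1(-3,3))$ and almost everywhere. As in Lemma \ref{exist}, the limit $u$ is a weak solution of \eqref{forced}. It satisfies $|u|\le\frac34$ on $(-\frac32,\frac32)$, and \eqref{jump} holds at $t=t_o$ for every $k$. Hence no representative of $v(\cdot,t_o)$ has any of the moduli in question on $(-1,1)$. The same is true of $u(\cdot,t_o)$, because $b$ is Lipschitz on $[-1,1]$.

\step3 \emph{Removing the source.} At times when $a(t)>0$, redefine $u(y,t)=M_{a(t)}$ for $y>R_{a(t)}$. At times when $a(t)<0$, redefine $u(y,t)=-M_{|a(t)|}$ for $y<-R_{|a(t)|}$. On $(-\frac32,\frac32)$ we have $\chi(u)=1$, so this changes $\cL u$ by exactly $-f_{a(t)}(x,u)$. The tail increases by at most $C|a(t)|$, which is integrable in time. The new function is therefore a weak solution of \eqref{eqq} in $(-\frac32,\frac32)\times(0,\ve_*)$.

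\step4 \emph{Higher dimensions.} For $n\ge2$ we have
\[
\int_{\R^{n-1}}|x-y|^{-n-\sigma}\,dy_2\cdots dy_n=c_{n,\sigma}|x_1-y_1|^{-1-\sigma}.
\]
Given a test function $\phi$ in $B_{3/2}$, use $\int\phi\,dx_2\cdots dx_n$ in the one-dimensional equation. Fubini's theorem on $\{|x_1-y_1|>\ve\}$, followed by $\ve\to0$, shows that $u(x_1,c_{n,\sigma}t)$ is a weak solution in $B_{3/2}$. At time $t_o/c_{n,\sigma}$ it has the required properties. \qed

\end{document}
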